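\documentclass{amsart}
\numberwithin{equation}{subsection}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\def\sfK{\mathsf{K}}
\def\sfP{\mathsf{P}}
\def\sfQ{\mathsf{Q}}
\def\sfT{\mathsf{T}}
\def\sfU{\mathsf{U}}
\def\mcO{\mathcal{O}}
\def\mfe{\mathfrak{e}}
\def\mfp{\mathfrak{p}}
\def\mfq{\mathfrak{q}}
\def\mfr{\mathfrak{r}}
\def\mfs{\mathfrak{s}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Db{\mathsf{D}^{\mathrm{b}}}
\def\Dperf{\mathsf{D}^{\mathrm{perf}}}
\def\tH{\widehat{H}}
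\def\tExt{\widehat{\mathrm{Ext}}{}}
\def\da{{\downarrow}}
\def\ua{{\uparrow}}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spcnt}{Spcnt}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Tr}{Tr}

\title{Thick subcategories and the nucleus of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We study the lattice of all thick subcategories of the stable module category of a finite group in characteristic $p$. We show that every non-empty closed subset of the nucleus is the support of infinitely many thick subcategories of the principal block, as predicted by Benson, Carlson, and Rickard in 1997. We then show that no meet-prime thick subcategory of the principal block lies over the nucleus, and answer a question of Gratz and Stevenson: the lattice is distributive if and only if the centralizer of every element of order $p$ is $p$-nilpotent.
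\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many thick subcategories of a stable module category can sit over a single point? Let $G$ be a finite group and $k$ an algebraically closed field whose characteristic $p$ divides the order of $G$. Every object of $\stmod kG$ has a support in the projective variety $V_G=\Proj H^*(G,k)$. If $G$ is a $p$-group then each closed point of $V_G$ is the support of exactly one thick subcategory. For $\ZZ/3\times S_3$ in characteristic $3$, a group of order $18$ with only one block, there is a point which is the support of infinitely many.

The thick \emph{tensor ideals} cause no such trouble: Benson, Carlson, and Rickard \cite{BCR} classified them by their supports. For general thick subcategories one should first separate the blocks. Within the principal block the remaining obstruction is a closed subset $Y_G\subseteq V_G$ called the \emph{nucleus}. It was introduced by Benson, Carlson, and Robinson \cite{BCRob}, and is the part of $V_G$ which comes from subgroups whose centralizers are not $p$-nilpotent. Benson \cite{Benson} proved that it is the union of the supports of the modules in the principal block with no cohomology. When the nucleus is empty, support classifies all thick subcategories of the principal block \cite{BCR}.

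When the nucleus is not empty, examples led Benson, Carlson, and Rickard to predict that each of its non-empty closed subsets carries infinitely many thick subcategories; see the abstract of \cite{BCR}. To our knowledge this has remained open. Our first result confirms it.

\begin{thm*}[Theorem~\ref{thm:infinite} and Corollary~\ref{cor:infinite}]
Let $W$ be a non-empty closed subset of the nucleus of $G$. There are infinitely many pairwise incomparable thick subcategories of the stable category of the principal block, each generated by a module with support $W$.
\end{thm*}

So support is too coarse. Could some other space do better? Gratz and Stevenson \cite{GS} gave a way to decide this for any essentially small triangulated category $\sfT$. They observed that the lattice $\Thick(\sfT)$ is the lattice of open subsets of a space as soon as it is \emph{distributive}, and that the points of this space are then the meet-prime thick subcategories. Meet-primes make sense whether or not the lattice is distributive, and they form the non-tensor spectrum $\Spcnt\sfT$. We apply this idea one point of $V_G$ at a time, and find that the nucleus is where the meet-primes run out.

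Let $\sfK$ denote the stable category of the principal block, and $\sfK_W$ the subcategory of modules supported in $W$.

\begin{thm*}[Theorem~\ref{thm:primes} and Corollary~\ref{cor:spcnt}]
Let $W\subseteq V_G$ be closed. Every meet-prime thick subcategory of $\sfK_W$ consists of the modules whose support avoids a fixed point of $W\setminus Y_G$. The space $\Spcnt \sfK_W$ is empty if and only if $W\subseteq Y_G$, and $\Thick(\sfK_W)$ is distributive if and only if $W\cap Y_G=\varnothing$.
\end{thm*}

In more recent work Gratz and Stevenson ask for which finite groups the lattice $\Thick(\stmod kG)$ is distributive \cite[Question~8.5]{GSOre}. They note that this holds in finite representation type, and it holds for $p$-groups by \cite{BCR}. The theorem above gives a necessary condition. To see that it is sufficient we classify the thick subcategories of all the other blocks when the nucleus is empty.

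\begin{thm*}[Theorem~\ref{thm:distributive}]
The lattice $\Thick(\stmod kG)$ is distributive if and only if $C_G(g)$ is $p$-nilpotent for every $g\in G$ of order $p$.
\end{thm*}

Section~\ref{sec:inside} treats points of the nucleus. The source of our thick subcategories is a family of perfect complexes over the principal block of a centralizer, obtained by iterating the construction of Okuyama--Rickard complexes. Section~\ref{sec:outside} treats the other points. There we adapt the reduction to centralizers of Benson \cite{Benson} and Carlson \cite{Carlson}, and follow Linckelmann \cite{LinVar} in measuring the modules of a block on its defect group. The two halves are combined in Section~\ref{sec:spectrum}.

We do not determine $\Spcnt\sfK$ completely. A point outside the nucleus which specializes into it may fail to give a meet-prime, and we do not know whether it always fails. The last two sections contain examples, including one of this behaviour, and some open questions.

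\section{Preliminaries on lattices}
\setcounter{subsection}{1}

Let $\sfT$ be an essentially small triangulated category. Its thick subcategories form a complete lattice $\Thick(\sfT)$ under inclusion. The meet is intersection, and $\sfU\vee\sfU'=\thick(\sfU\cup\sfU')$.

\begin{defn}
A proper thick subcategory $\sfQ$ of $\sfT$ is \emph{meet-prime} if, for all thick subcategories $\sfU$ and $\sfU'$, the inclusion $\sfU\cap\sfU'\subseteq\sfQ$ implies $\sfU\subseteq\sfQ$ or $\sfU'\subseteq\sfQ$. The \emph{non-tensor spectrum} $\Spcnt\sfT$ is the set of meet-primes, with open subsets $\{\sfQ\mid\sfU\nsubseteq\sfQ\}$ for $\sfU\in\Thick(\sfT)$.
\end{defn}

\begin{thm}[{\cite[Section~4.3]{GS}}]\label{thm:GS}
Suppose that $\Thick(\sfT)$ is distributive. If an object does not belong to a thick subcategory $\sfU$, then it does not belong to some meet-prime containing $\sfU$. Consequently $\Thick(\sfT)$ is isomorphic to the lattice of open subsets of $\Spcnt\sfT$.
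\end{thm}

In particular, a non-zero category with no meet-primes cannot have a distributive lattice. Distributivity passes to thick subcategories, because $\Thick(\sfU)$ is an interval in $\Thick(\sfT)$. It also passes to finite products of categories, whose lattices are the products of the lattices of the factors.

To show that an object lies in a thick subcategory we use the following form of Neeman's localization theorem \cite{NeeLoc}.

\begin{lem}\label{lem:neeman}
Let $\sfU$ be a thick subcategory of the compact objects in a compactly generated triangulated category, and let $M$ be compact. Suppose that $\Hom^*(M,N)=0$ for every object $N$ with $\Hom^*(\sfU,N)=0$. Then $M\in\sfU$.
\end{lem}

\section{Preliminaries on group algebras}

Throughout, $k$ is algebraically closed of characteristic $p>0$ and $G$ is a finite group. Modules are left modules. We write $\StMod kG$ for the stable category of all modules. Its compact objects are, up to isomorphism, those of $\stmod kG$, the stable category of finitely generated modules. We identify $\stmod kG$ with $\Db(kG)/\Dperf(kG)$ \cite{Rickard}, so a bounded complex of finitely generated modules may be regarded as a module. Restriction and induction are denoted by $\da$ and $\ua$.

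\subsection{Support}

Put $H^*(G)=H^*(G,k)$ and $V_G=\Proj H^*(G)$. For $H\leq G$ restriction gives a finite morphism $\pi\colon V_H\to V_G$. Its fibres are finite and consist of pairwise incomparable primes. For $\mfp\in V_G$ we denote by $\overline{\mfp}$ its closure and by $\varGamma_\mfp$ the local cohomology functor on $\StMod kG$. The support of a module $N$ is
\[
\supp_G N=\{\mfp\in V_G\mid \varGamma_\mfp N\neq0\}.
\]
We collect what we need from \cite{BCR,BIK08,BIK11,BIK12}.

\begin{thm}\label{thm:support}
Let $N$ and $N'$ be $kG$-modules and let $H\leq G$.
\begin{itemize}
\item[(a)] The module $\varGamma_\mfp N\cong\varGamma_\mfp k\otimes N$ lies in the localizing subcategory generated by $N$. Each element of $\tH^*(G,\varGamma_\mfp N)$ is killed by a power of $\mfp$, and homogeneous elements of $H^*(G)$ outside $\mfp$ act invertibly on this module.
\item[(b)] We have $\supp_G(N\otimes N')=\supp_GN\cap\supp_GN'$, and $\supp_GN$ is empty if and only if $N$ is projective.
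\item[(c)] We have $(\varGamma_\mfp N)\da_H\cong\bigoplus_{\pi(\mfr)=\mfp}\varGamma_\mfr(N\da_H)$ and $\supp_H(N\da_H)=\pi^{-1}\supp_GN$. For a $kH$-module $Y$ we have $\supp_G(Y\ua^G)=\pi(\supp_HY)$.
\item[(d)] If $M\in\Db(kG)$ then $\supp_GM=\supp_GM^*$ is the closed set of those $\mfp$ with $\Ext^*_G(M,M)_\mfp\neq0$. Every closed subset of $V_G$ is the support of an object of $\thick(k)$.
\item[(e)] Every thick tensor ideal of $\stmod kG$ consists of all the modules supported in some specialization closed subset of $V_G$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:pgroup}
If $G$ is a $p$-group then $k$ generates $\StMod kG$. Hence every thick subcategory of $\stmod kG$ is a tensor ideal. Moreover, for $M$ finitely generated, $\tExt^*_G(M,N)=0$ if and only if $M^*\otimes N$ is projective, that is, if and only if $M$ and $N$ have disjoint supports.
\end{rem}

\subsection{Origins and the nucleus}

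\begin{defn}
An \emph{origin} of $\mfp\in V_G$ is a pair $(E,\mfe)$, where $E\leq G$ is an elementary abelian $p$-subgroup and $\mfe\in V_E$ maps to $\mfp$ and is not in the image of $V_{E'}$ for any $E'<E$.
\end{defn}

By Quillen's stratification theorem \cite{Quillen} every point has an origin, and $E$ is unique up to conjugacy. If $\mfr\in V_H$ maps to $\mfp$ then an origin of $\mfr$ is an origin of $\mfp$. So $\mfp$ is in the image of $V_H$ precisely when $H$ contains a conjugate of $E$.

\begin{setup}\label{setup}
Given $\mfp\in V_G$, we fix an origin $(E,\mfe)$, put $C=C_G(E)$, and let $\mfq$ be the image of $\mfe$ in $V_C$. We write $G_\mfq$ for the stabilizer of $\mfq$ in $N_G(E)$.
\end{setup}

\begin{lem}\label{lem:origin}
In Setup~\ref{setup} the following hold.
\begin{itemize}
\item[(a)] Every origin of $\mfq\in V_C$ has underlying subgroup $E$. In particular, if $H\leq C$ and $\mfq$ is in the image of $V_H$, then $E\leq H$.
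\item[(b)] The point $\mfe$ is the only point of $V_E$ mapping to $\mfq$.
\item[(c)] The group $G_\mfq/C$ acts faithfully on $H^*(C)/\mfq$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) holds because $E$ is central in $C$. Let $q$ be the $p$-part of $|C:E|$, and let $z\in H^*(E)$ be homogeneous of positive even degree. The Evens norm of $1+z$ restricts to $(1+z)^{|C:E|}$, so $z^q$ is a restriction from $C$. This gives (b).

For (c), suppose that $g\in G_\mfq$ acts trivially on $H^*(C)/\mfq$. Let $\chi\in\Hom(E,\FF_p)$ have Bockstein $\beta(\chi)\in H^2(E)$, and choose $y\in H^*(C)$ restricting to $\beta(\chi)^q$. Then ${}^gy-y\in\mfq$, and so $\beta({}^g\chi-\chi)\in\mfe$. For $\psi\neq0$ the zero set of $\beta(\psi)$ is the image of $V_{\ker\psi}$, which does not contain $\mfe$. Hence ${}^g\chi=\chi$ for all $\chi$, and $g\in C$.
\end{proof}

Recall that a finite group is \emph{$p$-nilpotent} if it has a normal subgroup of order prime to $p$ whose index is a power of $p$. This property passes to subgroups.

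\begin{defn}
The \emph{nucleus} $Y_G$ is the union of the images of the $V_E$, where $E$ runs over the elementary abelian $p$-subgroups such that $C_G(E)$ is not $p$-nilpotent.
\end{defn}

This is a closed subset of $V_G$. In Setup~\ref{setup} we have $\mfp\in Y_G$ if and only if $C$ is not $p$-nilpotent. The nucleus is empty if and only if the centralizer of each element of order $p$ is $p$-nilpotent. Note that we work projectively, so a zero nucleus in the sense of \cite{BCR} is an empty one here.

\subsection{Blocks}

Our reference for block theory is \cite{LinBook}. We write $b_G$ for the principal block idempotent of $kG$. By a theorem of Brauer, $k$ is the only simple module in the principal block if and only if $G$ is $p$-nilpotent. We put $\sfK=\stmod(kGb_G)$ and, for $W\subseteq V_G$ closed and $\mfp\in V_G$,
\[
\sfK_W=\{M\in\sfK\mid\supp_GM\subseteq W\},\qquad
\sfP_\mfp=\{M\in\sfK\mid\mfp\notin\supp_GM\}.
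\]
By Theorem~\ref{thm:support}(d) every closed subset is the support of an object of $\sfK$.

\begin{lem}\label{lem:ideals}
Let $W$ and $W'$ be closed subsets of $V_G$.
\begin{itemize}
\item[(a)] We have $\sfK_W\cap\sfK_{W'}=\sfK_{W\cap W'}$ and $\sfK_W\vee\sfK_{W'}=\sfK_{W\cup W'}$.
\item[(b)] If $E$ is a $p$-subgroup, $Z\in\stmod kE$, and $W$ is the image of $\supp_EZ$, then $\sfK_W=\thick(b_G(Z\ua^G))$.
\end{itemize}
\end{lem}
\begin{proof}
The statement about intersections is clear. The modules supported in $W$ and those supported in $W'$ together generate a thick subcategory of $\stmod kG$ which is a tensor ideal. The module $Z\ua^G$ also generates a tensor ideal, since $M\otimes Z\ua^G\cong(M\da_E\otimes Z)\ua^G$ and $M\da_E\otimes Z\in\thick(Z)$. In both cases apply Theorem~\ref{thm:support}(e) and multiply by $b_G$.
\end{proof}

The Brauer homomorphism $\Br_E\colon(kG)^E\to kC_G(E)$ is the identity on $kC_G(E)$, and its kernel is spanned by relative traces from proper subgroups of $E$. Brauer's third main theorem says that $\Br_E(b_G)=b_{C_G(E)}$. The next lemma is a version of Nagao's theorem.

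\begin{lem}\label{lem:brauer}
In Setup~\ref{setup}, let $N$ be a $kG$-module.
\begin{itemize}
\item[(a)] Let $j,j'\in(kG)^E$ be idempotents with $\Br_E(j)=\Br_E(jj')$. If $\mfe\in\supp_E(jN)$ then $\mfe\in\supp_E(j'N)$.
\item[(b)] The conditions $\mfp\in\supp_G(b_GN)$, $\mfq\in\supp_C(b_CN)$, and $\mfe\in\supp_E(b_CN)$ are equivalent.
\end{itemize}
\end{lem}
\begin{proof}
The ring $(kG)^E$ acts on $N\da_E$, and hence on $\varGamma_\mfe(N\da_E)$. A relative trace from $E'<E$ acts on $N\da_E$ by a map factoring through a module induced from $E'$. The functor $\varGamma_\mfe$ kills such modules, so the action on $\varGamma_\mfe(N\da_E)$ factors through $\Br_E$. Thus if $j'$ acts as zero then so does $j$, which is (a). For (b), apply (a) to $b_G$ and $b_C$ in both orders, and use Theorem~\ref{thm:support}(c).
\end{proof}

\section{Inside the nucleus}\label{sec:inside}

In this section we construct perfect complexes over the principal block of a centralizer, together with bounded complexes which tell them apart. We then carry both over to $G$.

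\subsection{A family of complexes}\label{ssec:family}

Let $A$ be a finite dimensional symmetric $k$-algebra which is indecomposable as a ring. Let $\mcO$ be a non-empty proper subset of the set of isomorphism classes of simple $A$-modules. We write $S$ for the sum of the simples in $\mcO$, one from each class, and $S'$ for the sum of the others. Their projective covers are denoted by $P$ and $P'$. Choose an idempotent $e$ with $P\cong Ae$. A module is killed by $e$ exactly when it has no composition factor in $\mcO$. We write $\Hom^j(X,T)$ for $\Hom(X,\Sigma^jT)$ in the derived category of $A$.

\begin{con}\label{con:L}
We define a complex of projective modules
\[
L_\infty=(\cdots\to Q_2\to Q_1\to Q_0)
\]
with $Q_n$ in cohomological degree $-n$. Put $Q_0=K_0=P'$. Given $K_n\subseteq Q_n$, let $Q_{n+1}$ be a projective cover of the submodule $AeK_n$, and let $K_{n+1}$ be the kernel of $Q_{n+1}\to Q_n$. Then $Q_n\in\add P$ for $n\geq1$. We write $L_n$ for the subcomplex $(Q_n\to\cdots\to Q_0)$.
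\end{con}

Up to isomorphism these complexes depend only on $\mcO$.

\begin{lem}\label{lem:L}
The complex $eL_\infty$ is acyclic, each differential of $L_\infty$ has image in the radical, and $Q_n\neq0$ for all $n$.
\end{lem}
\begin{proof}
The first claim holds because $eAeK_n=eK_n$. For $n\geq1$ the module $K_n$ is the kernel of a projective cover, so lies in the radical of $Q_n$. The module $AeK_0$ lies in the radical of $Q_0$ because $e$ kills $S'$. This proves the second claim.

If $Q_1=0$ then $\Hom_A(P,P')=0$. Since $A$ is symmetric we also have $\Hom_A(P',P)=0$, contradicting indecomposability. Now suppose that $n\geq1$, $Q_n\neq0$, and $Q_{n+1}=0$. Then $K_n$ has no composition factor in $\mcO$. The socle of $Q_n$ is isomorphic to its top, so lies in $\add S$, and hence $K_n=0$. As $Q_n$ is injective, the map $Q_n\to Q_{n-1}$ is a non-zero split monomorphism. This contradicts the second claim.
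\end{proof}

\begin{con}\label{con:T}
Let $I$ be a resolution of the $eAe$-module $eS$ by finitely generated injectives, and put $J=\Hom_{eAe}(eA,I)$. This is a complex of injective $A$-modules in non-negative degrees, with $eJ\cong I$. Put $T_0=S$ and $T_n=\tau_{\leq n-1}J$ for $n\geq1$. Each $T_n$ belongs to $\Db(A)$. There are natural maps
\[
S\to T_n\to J
\]
and they become quasi-isomorphisms after multiplying by $e$.
\end{con}

\begin{prop}\label{prop:T}
For every $n\geq0$ we have
\[
\Hom^*(L_n,T_n)=0\qquad\text{and}\qquad\thick(T_n,S')=\Db(A).
\]
\end{prop}
\begin{proof}
The cohomology of the cone of $S\to T_n$ is killed by $e$, so this cone lies in $\thick(S')$. The second equality follows. The first is clear for $n=0$, so let $n\geq1$.

For $1\leq m\leq\infty$ put $X_m=L_m/Q_0$. This is a complex of objects of $\add P$, so it does not distinguish between $S$, $T_n$, and $J$. Its differentials have image in the radical, and therefore
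\begin{equation}\label{eq:X}
\Hom^{j+1}(X_m,T_n)\cong\Hom^{j+1}(X_m,J)\cong
\begin{cases}
\Hom_A(Q_{j+1},S)&\text{if }0\leq j<m,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By the triangle $P'\to L_n\to X_n$, it suffices to show that the connecting map
\[
\partial\colon\Hom^j(P',T_n)\to\Hom^{j+1}(X_n,T_n)
\]
is bijective for every $j$. Both sides vanish unless $0\leq j<n$. In that range we use \eqref{eq:X} to identify the target with $\Hom^{j+1}(X_n,J)$. By naturality $\partial$ is then the composite
\[
\Hom^j(P',T_n)\to\Hom^j(P',J)\to\Hom^{j+1}(X_\infty,J)\to\Hom^{j+1}(X_n,J).
\]
The first map is bijective because $H^j(T_n)=H^j(J)$. The second is bijective because $\Hom_A(L_\infty,J)\cong\Hom_{eAe}(eL_\infty,I)$ is acyclic. The third is bijective by \eqref{eq:X}.
\end{proof}

\begin{rem}
The complex $L_1\oplus\Sigma P$ is an Okuyama--Rickard complex, and the $L_n$ arise from it by iterated mutation in the sense of \cite{AI}. The $T_n$ play the role of the simple-minded objects of \cite{KY}. We will not need either theory.
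\end{rem}

\subsection{From the centralizer to the group}

We work in Setup~\ref{setup} and put $A=kCb_C$. Fix a finitely generated $kE$-module $Z$ with support $\overline{\mfe}$.

\begin{con}\label{con:Phi}
Let $X$ be a bounded complex of finitely generated projective $kC$-modules. As $E$ is central in $C$, the tensor product $X\otimes_{kE}Z$ is a complex of $kC$-modules. We obtain an exact functor
\[
\Phi\colon\Dperf(kC)\to\sfK,\qquad\Phi(X)=b_G\big((X\otimes_{kE}Z)\ua^G\big).
\]
We have $\Phi(kC)=b_G(Z\ua^G)$. So, by Lemma~\ref{lem:ideals}(b), the functor $\Phi$ takes values in $\sfK_{\overline{\mfp}}$ and $\Phi(kC)$ generates $\sfK_{\overline{\mfp}}$.

For $T\in\Db(A)$ consider the cohomological functor on $\Db(kG)$ given by
\[
h_T(M)=\Ext^*_C(M\da_C,T)_\mfq.
\]
It vanishes whenever $\mfq\notin\supp_C(M\da_C)$, and in particular on perfect complexes. It therefore defines a thick subcategory
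\[
\sfU(T)=\{M\in\sfK\mid h_T(M)=0\}.
\]
For fixed $M$, the complexes $T$ with $M\in\sfU(T)$ form a thick subcategory of $\Db(A)$.
\end{con}

\begin{lem}\label{lem:all}
The intersection of all the $\sfU(T)$, for $T\in\Db(A)$, is $\sfP_\mfp$.
\end{lem}
\begin{proof}
We have $h_T(M)=\Ext^*_C(b_CM,T)_\mfq$. This vanishes for all $T$ if and only if it vanishes for $T=b_CM$, that is, if and only if $\mfq\notin\supp_C(b_CM)$. Now apply Lemma~\ref{lem:brauer}(b).
\end{proof}

\begin{lem}\label{lem:vanish}
Let $X\in\Dperf(kC)$ and $T\in\Db(A)$. If $\Ext_C^*({}^gX,T)=0$ for all $g\in N_G(E)$, then $\Phi(X)\in\sfU(T)$.
\end{lem}
\begin{proof}
Put $Y=X\otimes_{kE}Z$. It is enough to show that $h_T(Y\ua^G)=0$. The Mackey formula gives
\[
Y\ua^G\da_C\cong\bigoplus_{CgC}Y_g,\qquad Y_g=({}^gY)\da_{C\cap{}^gC}\ua^C.
\]
If $g\in N_G(E)$ then $Y_g\cong{}^gX\otimes_{kE}{}^gZ$. This is a derived tensor product, since $kC$ is free over $kE$. Hence
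\[
\RHom_C(Y_g,T)\cong\RHom_E\big({}^gZ,\Hom_C({}^gX,T)\big)=0.
\]

Now suppose that $g\notin N_G(E)$. We have $Y\in\thick(Z\ua^C)$, and ${}^gE$ is normal in ${}^gC$. A second use of the Mackey formula shows that $Y_g$ lies in the thick subcategory generated by modules induced from $C\cap{}^gE$. This subgroup does not contain $E$. So $\mfq\notin\supp_CY_g$ by Lemma~\ref{lem:origin}(a), and $\Ext^*_C(Y_g,T)_\mfq=0$.
\end{proof}

\begin{lem}\label{lem:nonvanish}
If $X\in\Dperf(A)$ is non-zero then $\supp_G\Phi(X)=\overline{\mfp}$.
\end{lem}
\begin{proof}
The restriction $X\da_E$ is a non-zero perfect complex over the commutative artinian local ring $kE$. By the Hopkins--Neeman theorem \cite{NeeChrom} it generates $\Dperf(kE)$. Putting $Y=X\otimes_{kE}Z$, we deduce that $Z\in\thick(Y\da_E)$, and so $\mfe\in\supp_E(Y\da_E)$. As $Y$ is a summand of $b_C(Y\ua^G\da_C)$, Lemma~\ref{lem:brauer}(b) gives $\mfp\in\supp_G\Phi(X)$. We already know that this closed set is contained in $\overline{\mfp}$.
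\end{proof}

\subsection{Infinitely many thick subcategories}

Suppose now that $\mfp\in Y_G$, so that $A$ has a non-trivial simple module. The group $N_G(E)$ permutes the isomorphism classes of simple $A$-modules and fixes the trivial one. Hence there are at least two orbits, and we may apply Section~\ref{ssec:family} with $\mcO$ equal to any one of them.

\begin{lem}\label{lem:summary}
Let $\mfp\in Y_G$ and let $\mcO$ be an $N_G(E)$-orbit of simple $A$-modules. For all $n\geq0$ the following hold.
\begin{itemize}
\item[(a)] $\sfU(T_n)\cap\sfU(S')=\sfP_\mfp$.
\item[(b)] $\Phi(L_n)\in\sfU(T_n)$, and $\Phi(X)\in\sfU(S')$ for every $X\in\thick(P)$.
\item[(c)] $\Phi(P)\in\thick(\Phi(L_0),\Phi(L_1))$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:T} and Lemma~\ref{lem:all}. Conjugation by $g\in N_G(E)$ is an automorphism of $A$ preserving $\mcO$, so ${}^gP\cong P$ and ${}^gL_n\cong L_n$. Thus (b) follows from Lemma~\ref{lem:vanish}, Proposition~\ref{prop:T}, and the equality $\Hom^*(P,S')=0$.

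The module $Q_1\in\add P$ is non-zero by Lemma~\ref{lem:L}, and ${}^gQ_1\cong Q_1$ for all $g\in N_G(E)$. Since $\mcO$ is a single orbit, $P$ is a summand of $Q_1$. The triangle $L_0\to L_1\to\Sigma Q_1$ now gives (c).
\end{proof}

\begin{thm}\label{thm:infinite}
Let $\mfp\in Y_G$. There are modules $M_0,M_1,M_2,\ldots$ in the principal block, each with support $\overline{\mfp}$, such that
\[
M_m\notin\thick(M_n)\vee\sfP_\mfp\qquad\text{whenever }m\neq n.
\]
\end{thm}
\begin{proof}
Take $\mcO=\{k\}$ and $M_n=\Phi(L_n)$. A non-zero bounded complex of projectives whose differentials have image in the radical is not acyclic. So $M_n$ has support $\overline{\mfp}$ by Lemmas~\ref{lem:L} and~\ref{lem:nonvanish}.

By Lemma~\ref{lem:summary} the subcategory $\sfU(T_n)$ contains $M_n$ and $\sfP_\mfp$. Suppose that it also contains $M_m$ for some $m\neq n$. Let $a<b$ be the integers $m$ and $n$ in increasing order, and consider
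\[
X=L_b/L_a=(Q_b\to\cdots\to Q_{a+1}).
\]
The triangle $L_a\to L_b\to X$ shows that $\Phi(X)\in\sfU(T_n)$. Since $X\in\thick(P)$ we also have $\Phi(X)\in\sfU(S')$. Hence $\Phi(X)\in\sfP_\mfp$. But $X$ is not acyclic, by Lemma~\ref{lem:L}, so this contradicts Lemma~\ref{lem:nonvanish}.
\end{proof}

\begin{cor}\label{cor:infinite}
Let $W\subseteq Y_G$ be closed and non-empty. Then $\sfK$ has infinitely many pairwise incomparable thick subcategories, each generated by a module with support $W$.
\end{cor}
\begin{proof}
Let $\mfp$ be the generic point of an irreducible component of $W$. Choose $M'\in\sfK$ whose support is the union of the other components. Then $M'\in\sfP_\mfp$, and the subcategories $\thick(M_n\oplus M')$ are as required.
\end{proof}

\section{Outside the nucleus}\label{sec:outside}

We now show that, away from the nucleus, orthogonality between modules is controlled by supports and by blocks of centralizers. Lemma~\ref{lem:neeman} then turns this into statements about thick subcategories. This requires one of the two modules to be arbitrary.

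\subsection{Passing to the centralizer}

The first step is valid at every point. It is a variant of the reduction to the stabilizer of a line in \cite{Benson,Carlson}, and we give a direct proof.

\begin{prop}\label{prop:detect}
In Setup~\ref{setup}, let $N$ be a $kG$-module with $\tH^*(G,N)=0$. Then $\tH^*(C,\varGamma_\mfq(N\da_C))=0$.
\end{prop}
\begin{proof}
Since $k$ is compact, Theorem~\ref{thm:support}(a) gives $\tH^*(G,\varGamma_\mfp N)=0$. Replacing $N$ by $\varGamma_\mfp N$ does not change $\varGamma_\mfq(N\da_C)$, so we assume $N\cong\varGamma_\mfp N$. For each subgroup $H$ we then have a finite decomposition
\[
\tH^*(H,N)=\bigoplus_{\mfr}\tH^*(H,\varGamma_\mfr(N\da_H)),
\]
indexed by the points $\mfr\in V_H$ over $\mfp$. These primes are pairwise incomparable, so the $\mfr$-component consists precisely of the elements killed by a power of $\mfr$. For $H\leq H'$ both transfer and restriction are $H^*(H')$-linear. Therefore transfer sends the $\mfr$-component into the component of the image of $\mfr$. Likewise, restriction sends the component of $\mfs\in V_{H'}$ into the sum of the components of the points over $\mfs$.

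Let $u$ be a homogeneous element of the $\mfq$-component of $\tH^*(C,N)$, and let $x\in H^*(C)$ be homogeneous. As $\tH^*(G,N)=0$, the Mackey formula gives
\[
0=\res^G_C\Tr_C^G(xu)=\sum_{CgC}\Tr_{C\cap{}^gC}^C\res^{{}^gC}_{C\cap{}^gC}{}^g(xu).
\]
The term indexed by $g$ has zero $\mfq$-component unless some $\mfr\in V_{C\cap{}^gC}$ maps both to $\mfq\in V_C$ and to ${}^g\mfq\in V_{{}^gC}$. In that case Lemma~\ref{lem:origin}(a) shows that the subgroup in an origin of $\mfr$ is equal both to $E$ and to ${}^gE$. Then $g\in N_G(E)$, so ${}^gC=C$ and ${}^g\mfq=\mfr=\mfq$. Taking $\mfq$-components we obtain
\begin{equation}\label{eq:trace}
\sum_{g\in G_\mfq/C}{}^gx\cdot{}^gu=0.
\end{equation}

By Lemma~\ref{lem:origin}(c) the elements of $G_\mfq/C$ give distinct automorphisms of the commutative domain $H^*(C)/\mfq$. By Dedekind's lemma they are linearly independent over its fraction field. So there are homogeneous $x_1,\ldots,x_d\in H^*(C)$, with $d=|G_\mfq/C|$ and of even degree if $p$ is odd, such that
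\[
\delta=\det({}^gx_j)_{j,g}\notin\mfq.
\]
The element $\delta$ is homogeneous. Applying Cramer's rule to the equations \eqref{eq:trace} for $x_1,\ldots,x_d$ gives $\delta u=0$. Since $\delta$ acts invertibly on the $\mfq$-component, we have $u=0$.
\end{proof}

\begin{prop}\label{prop:orthogonal}
In Setup~\ref{setup}, suppose that $C$ is $p$-nilpotent. Let $M$ and $N$ be $kG$-modules, with $M$ finitely generated, such that $\tExt^*_G(M,N)=0$. Then for every block idempotent $b$ of $kC$ we have
\[
\mfe\notin\supp_E(bM)\cap\supp_E(bN).
\]
\end{prop}
\begin{proof}
Put $M'=bM$ and $N'=b\varGamma_\mfq(N\da_C)$. By Theorem~\ref{thm:support}(a) we have $N'\cong\varGamma_\mfq(bN)$. Applying Proposition~\ref{prop:detect} to $M^*\otimes N$ and passing to a summand gives $\tExt^*_C(M',N')=0$.

Let $O$ be the normal $p$-complement of $C$, so that $OE=O\times E$. Since $C/O$ is a $p$-group, the permutation module $k[C/OE]$ has only trivial composition factors. Hence $M'\da_{OE}\ua^C\cong M'\otimes k[C/OE]$ lies in $\thick(M')$, and so
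\[
\tExt^*_{O\times E}(M',N')=0.
\]
Let $\varepsilon$ be a block idempotent of the semisimple algebra $kO$ with $b\varepsilon\neq0$. The algebra $k[O\times E]\varepsilon$ is a matrix algebra over $kE$, so $\tExt^*_E(\varepsilon M',\varepsilon N')=0$. By Remark~\ref{rem:pgroup} the $kE$-modules $\varepsilon M'$ and $\varepsilon N'$ have disjoint supports.

The block idempotents $\varepsilon'$ of $kO$ with $b\varepsilon'\neq0$ are all conjugate to $\varepsilon$ under $C$, and $C$ centralizes $E$. Thus $M'\da_E$ is a sum of copies of $\varepsilon M'$, and $N'\da_E$ is a sum of copies of $\varepsilon N'$. So $M'\da_E$ and $N'\da_E$ have disjoint supports. Finally, $N'\da_E\cong\varGamma_\mfe(bN\da_E)$ by Theorem~\ref{thm:support}(c) and Lemma~\ref{lem:origin}(b), and the result follows.
\end{proof}

\subsection{The principal block}

\begin{lem}\label{lem:generate}
Let $\sfU$ be a thick subcategory of $\sfK$ and let $W\subseteq V_G$ be closed. Suppose that each $\mfp\in W$ satisfies at least one of the following:
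\begin{itemize}
\item[(i)] $\mfp\notin Y_G$ and $\mfp\in\supp_GM$ for some $M\in\sfU$;
\item[(ii)] $\sfK_{\overline{\mfp}}\subseteq\sfU$.
\end{itemize}
Then $\sfK_W\subseteq\sfU$.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:neeman}. Let $N$ be a module with $\tExt^*_G(\sfU,N)=0$. We may assume that $N=b_GN$. By Theorem~\ref{thm:support}(b) it suffices to show that $\supp_GN$ is disjoint from $W$, so let $\mfp\in W$.

In case (i), Proposition~\ref{prop:orthogonal} with $b=b_C$ and Lemma~\ref{lem:brauer}(b) give $\mfp\notin\supp_GN$. In case (ii), choose $M'$ finitely generated with support $\overline{\mfp}$. For each finitely generated $M''$ the module $b_G(M''\otimes M')$ lies in $\sfU$, so $\tExt^*_G(M''\otimes M',N)=0$. Hence $M'^*\otimes N$ is projective, and again $\mfp\notin\supp_GN$.
\end{proof}

This recovers the classification of \cite{BCR} in the following form.

\begin{cor}\label{cor:classify}
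If $W$ is closed and disjoint from $Y_G$, then support gives an isomorphism from $\Thick(\sfK_W)$ to the lattice of specialization closed subsets of $W$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:generate} a thick subcategory $\sfU$ contains every object of $\sfK_W$ whose support lies in $\bigcup_{M\in\sfU}\supp_GM$. Every closed subset of $W$ is a support, so every specialization closed subset arises.
\end{proof}

\subsection{The other blocks}

Let $B$ be a block of $kG$ with defect group $D$. Let $i$ be a source idempotent, that is, a primitive idempotent of $B^D$ with $\Br_D(i)\neq0$. We use three standard facts, for which see \cite[Chapter~6]{LinBook}.
\begin{itemize}
\item[(S1)] The $B$-$B$-bimodule $B$ is a summand of $Bi\otimes_{kD}iB$.
\item[(S2)] The $kD$-$kD$-bimodule $kD$ is a summand of $iBi$.
\item[(S3)] For each $E\leq D$ there is a block idempotent $b$ of $kC_G(E)$ such that $\Br_E(i)b=\Br_E(i)$.
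\end{itemize}
The last of these is due to Brou\'e and Puig \cite{BP}. Consider the functors
\[
\rho(M)=iM\qquad\text{and}\qquad\lambda(Z)=Bi\otimes_{kD}Z.
\]
Both are exact and preserve projectives, and $\lambda$ is left adjoint to $\rho$. So they induce an adjoint pair of exact functors between the stable categories. For a thick subcategory $\sfU$ of $\stmod B$ put
\[
\sigma(\sfU)=\bigcup_{M\in\sfU}\supp_D(iM).
\]

\begin{thm}\label{thm:blocks}
Suppose that $C_G(g)$ is $p$-nilpotent for every $g\in D$ of order $p$. Then $\sigma$ embeds $\Thick(\stmod B)$ as a sublattice of the lattice of specialization closed subsets of $V_D$. Its image consists of those $W$ for which $\supp_DZ\subseteq W$ implies $\supp_D(iBi\otimes_{kD}Z)\subseteq W$, for all $Z\in\stmod kD$. In particular, $\Thick(\stmod B)$ is distributive.
\end{thm}
\begin{proof}
We first show that $\lambda\rho(M)\in\thick(M)$ for every $M\in\stmod B$. Let $N$ be a $kG$-module with $\tExt^*_G(M,N)=0$. By Lemma~\ref{lem:neeman} and adjunction it is enough to prove that $\tExt^*_D(iM,iN)=0$. If this fails then, by Remark~\ref{rem:pgroup}, the supports of $iM$ and $iN$ share a point of $V_D$. Let $(E,\mfe)$ be an origin of that point. Then $\mfe\in\supp_E(iM)\cap\supp_E(iN)$. With $b$ as in (S3), Lemma~\ref{lem:brauer}(a) gives $\mfe\in\supp_E(bM)\cap\supp_E(bN)$. As $E$ is a non-trivial subgroup of $D$, its centralizer is $p$-nilpotent. This contradicts Proposition~\ref{prop:orthogonal}.

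Now let $\sfU$ be thick, and let $Z\in\stmod kD$ be supported in $\sigma(\sfU)$. Then $Z\in\thick(\rho\sfU)$ by Remark~\ref{rem:pgroup} and Theorem~\ref{thm:support}(e). So the previous paragraph shows that
\begin{equation}\label{eq:lambda}
\supp_DZ\subseteq\sigma(\sfU)\quad\Longrightarrow\quad\lambda(Z)\in\sfU.
\end{equation}
By (S1) every $M\in\stmod B$ is a summand of $\lambda\rho(M)$. Hence $\sfU$ consists of all $M$ with $\supp_D(iM)\subseteq\sigma(\sfU)$, and $\sigma$ is injective.

The modules $M$ such that $iM$ is supported in a given subset form a thick subcategory, so $\sigma$ preserves joins. For meets, let $\mfr\in\sigma(\sfU)\cap\sigma(\sfU')$ and choose $Z$ with support $\overline{\mfr}$. Then $\lambda(Z)\in\sfU\cap\sfU'$ by \eqref{eq:lambda}. By (S2) the module $Z$ is a summand of $\rho\lambda(Z)$, so $\mfr\in\sigma(\sfU\cap\sfU')$. The opposite inclusion is clear.

Each $\sigma(\sfU)$ has the stated property by \eqref{eq:lambda}. Conversely, let $W$ have this property and put $\sfU=\{M\mid\supp_D(iM)\subseteq W\}$. Then $\sfU$ contains $\lambda(Z)$ for every $Z$ supported in $W$, and so $\sigma(\sfU)=W$ by (S2).
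\end{proof}

\section{The non-tensor spectrum}\label{sec:spectrum}

\subsection{Locating the meet-primes}

We can now say where the meet-prime thick subcategories of the principal block lie.

\begin{thm}\label{thm:primes}
Let $W\subseteq V_G$ be closed.
\begin{itemize}
\item[(a)] Every meet-prime thick subcategory of $\sfK_W$ is of the form $\sfP_\mfp\cap\sfK_W$ with $\mfp\in W\setminus Y_G$.
\item[(b)] If $\mfp\in W$ and $\overline{\mfp}\cap Y_G=\varnothing$, then $\sfP_\mfp\cap\sfK_W$ is meet-prime in $\Thick(\sfK_W)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\sfQ$ be meet-prime. Since $W$ is noetherian, there is a minimal closed $W'\subseteq W$ with $\sfK_{W'}\nsubseteq\sfQ$. By Lemma~\ref{lem:ideals}(a) it is irreducible, say $W'=\overline{\mfp}$. If $W''\subseteq W$ is closed and does not contain $\mfp$, then $\sfK_{W'}\cap\sfK_{W''}\subseteq\sfQ$ by minimality, and hence $\sfK_{W''}\subseteq\sfQ$. We have shown that
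\begin{equation}\label{eq:over}
\sfP_\mfp\cap\sfK_W\subseteq\sfQ\qquad\text{and}\qquad\sfK_{\overline{\mfp}}\nsubseteq\sfQ.
\end{equation}

Suppose, for a contradiction, that $\mfp\in Y_G$. We use the notation of Section~\ref{sec:inside}, recalling that $\Phi$ takes values in $\sfK_{\overline{\mfp}}\subseteq\sfK_W$. Fix an $N_G(E)$-orbit $\mcO$ of simple $A$-modules. By Lemma~\ref{lem:summary}(a) and \eqref{eq:over} we have
\[
(\sfU(S')\cap\sfK_W)\cap(\sfU(T_n)\cap\sfK_W)\subseteq\sfQ
\]
for all $n$. So either $\sfQ$ contains $\sfU(S')\cap\sfK_W$, or it contains $\sfU(T_n)\cap\sfK_W$ for all $n$. In the first case $\Phi(P)\in\sfQ$ by Lemma~\ref{lem:summary}(b). In the second case $\sfQ$ contains $\Phi(L_0)$ and $\Phi(L_1)$, and so $\Phi(P)\in\sfQ$ by Lemma~\ref{lem:summary}(c).

Letting $\mcO$ vary, we find that $\Phi(A)\in\sfQ$. The module $\Phi(kC(1-b_C))$ lies in $\sfP_\mfp$ by Lemmas~\ref{lem:all} and~\ref{lem:vanish}, so it lies in $\sfQ$ as well. Thus $\sfQ$ contains $\Phi(kC)$, which generates $\sfK_{\overline{\mfp}}$. This contradicts \eqref{eq:over}, and so $\mfp\notin Y_G$.

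If $\sfQ$ contained a module with $\mfp$ in its support, then Lemma~\ref{lem:generate} would apply to the closed set $\overline{\mfp}$: condition (i) would hold at $\mfp$, and condition (ii) at all the other points by \eqref{eq:over}. This would give $\sfK_{\overline{\mfp}}\subseteq\sfQ$, which is false. Hence $\sfQ=\sfP_\mfp\cap\sfK_W$, proving (a).

For (b), Lemma~\ref{lem:generate} shows that every thick subcategory of $\sfK_W$ which is not contained in $\sfP_\mfp$ contains $\sfK_{\overline{\mfp}}$. Since $\sfK_{\overline{\mfp}}\nsubseteq\sfP_\mfp$, the subcategory $\sfP_\mfp\cap\sfK_W$ is proper and meet-prime.
\end{proof}

\begin{cor}\label{cor:spcnt}
Let $W\subseteq V_G$ be closed.
\begin{itemize}
\item[(a)] The space $\Spcnt\sfK_W$ is empty if and only if $W\subseteq Y_G$.
\item[(b)] The lattice $\Thick(\sfK_W)$ is distributive if and only if $W\cap Y_G=\varnothing$.
\end{itemize}
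\end{cor}
\begin{proof}
If $W\nsubseteq Y_G$ then $W\setminus Y_G$ contains a closed point, so (a) follows from the theorem. If $W\cap Y_G=\varnothing$ then the lattice is distributive by Corollary~\ref{cor:classify}. Otherwise $\sfK_{W\cap Y_G}$ is a non-zero thick subcategory of $\sfK_W$ which has no meet-primes. By Theorem~\ref{thm:GS} its lattice is not distributive, and hence neither is $\Thick(\sfK_W)$.
\end{proof}

Together with Corollaries~\ref{cor:infinite} and~\ref{cor:classify} this answers the question with which we began. At a closed point $\ell$ outside the nucleus, $\Thick(\sfK_{\{\ell\}})$ has two elements. At a closed point of the nucleus it is infinite and has no meet-primes.

\subsection{Distributivity}

\begin{thm}\label{thm:distributive}
For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] The lattice $\Thick(\stmod kG)$ is isomorphic to the lattice of open subsets of a space.
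\item[(ii)] The lattice $\Thick(\stmod kG)$ is distributive.
\item[(iii)] The lattice of thick subcategories of the stable category of the principal block is distributive.
\item[(iv)] The centralizer of every element of order $p$ in $G$ is $p$-nilpotent.
\end{itemize}
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:GS}. Condition (ii) implies (iii) since $\sfK$ is a thick subcategory of $\stmod kG$. If (iii) holds then $Y_G$ is empty by Corollary~\ref{cor:spcnt}(b), which is (iv). If (iv) holds then Theorem~\ref{thm:blocks} applies to every block. As $\stmod kG$ is the product of the stable categories of the blocks, (ii) follows.
\end{proof}

\section{Examples}
\setcounter{subsection}{1}

The criterion of Theorem~\ref{thm:distributive} is easy to check in practice.

\begin{ex}
Let $G=S_n$ with $n\geq p$. The centralizer of a $p$-cycle is $\ZZ/p\times S_{n-p}$. For $p$ odd this is $p$-nilpotent exactly when $n<2p$, and in that range every element of order $p$ is a $p$-cycle. For $p=2$ it is $2$-nilpotent exactly when $n\leq5$, and in that range the other involutions have centralizers of order $8$. So $\Thick(\stmod kS_n)$ is distributive if and only if $n<2p$, or $p=2$ and $n\leq5$.
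\end{ex}

\begin{ex}
Let $G=\mathrm{SL}_2(p^a)$ with $p$ odd. The elements of order $p$ have abelian centralizers, so $\Thick(\stmod kG)$ is distributive. There is a non-principal block with defect group $(\ZZ/p)^a$, and its thick subcategories are classified by Theorem~\ref{thm:blocks}.
\end{ex}

\begin{ex}\label{ex:18}
Let $p=3$ and $G=E\times S_3$ with $E=\ZZ/3$. There is a single block, and the nucleus is the point $\ell$ coming from $E$. Write $P_+$ and $P_-$ for the projective covers over $kS_3$ of the trivial and sign modules. Both are uniserial of length three. Taking $Z=k$, the module $M_n$ of Theorem~\ref{thm:infinite} is represented by the complex
\[
\underbrace{P_+\to\cdots\to P_+}_{n}\to P_-
\]
with $E$ acting trivially. Each map $P_+\to P_+$ has image the socle, and the last map has image the radical of $P_-$. These complexes generate pairwise incomparable thick subcategories of $\stmod kG$, all with support $\{\ell\}$.
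\end{ex}

The same group shows that the hypothesis in Theorem~\ref{thm:primes}(b) cannot be weakened to $\mfp\notin Y_G$.

\begin{ex}\label{ex:generic}
Keep $G$ as in Example~\ref{ex:18}. The variety $V_G$ is an irreducible curve, and its generic point $\eta$ is not in the nucleus. Let $t\in S_3$ be a transposition, put $\varepsilon_\pm=(1\pm t)/2$, and consider the thick subcategories
\[
\sfU_\pm=\{M\in\stmod kG\mid\varepsilon_\pm M\text{ is projective over }kE\}.
\]
Their intersection is $\sfP_\ell$, which is contained in $\sfP_\eta$. However, $\sfU_-$ contains the trivial module and $\sfU_+$ contains the sign module, and both of these have full support. So $\sfP_\eta$ is not meet-prime.
\end{ex}

\section{What is left open}

We finish with two questions which the arguments above do not settle.

\subsection{Points which specialize into the nucleus}

Theorem~\ref{thm:primes} determines $\Spcnt\sfK$ except at those points outside the nucleus whose closure meets it. Example~\ref{ex:generic} suggests that all of them are lost.

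\begin{qn}
If $\sfP_\mfp$ is meet-prime, must $\overline{\mfp}$ be disjoint from the nucleus?
\end{qn}

\subsection{One block at a time}

Theorem~\ref{thm:distributive} concerns the whole group algebra, and Theorem~\ref{thm:blocks} gives only a sufficient condition for an individual block. The construction of Section~\ref{sec:inside} needs at least two orbits of simple modules in a block of a centralizer. For the principal block the trivial module provides these as soon as the centralizer is not $p$-nilpotent. Other blocks can have a single simple module without being nilpotent, and about these our methods say nothing.

\begin{qn}
For which non-principal blocks $B$ is $\Thick(\stmod B)$ distributive?
\end{qn}

\begin{thebibliography}{BCRo90}

\bibitem[AI12]{AI}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

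\bibitem[Ben95]{Benson}
D.~J. Benson, \emph{Cohomology of modules in the principal block of a finite group}, New York J. Math. \textbf{1} (1995), 196--205.

\bibitem[BCR97]{BCR}
D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. \textbf{153} (1997), 59--80.

\bibitem[BCRo90]{BCRob}
D.~J. Benson, J.~F. Carlson, and G.~R. Robinson, \emph{On the vanishing of group cohomology}, J. Algebra \textbf{131} (1990), 40--73.

\bibitem[BIK08]{BIK08}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

\bibitem[BIK11]{BIK11}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. (2) \textbf{174} (2011), 1643--1684.

\bibitem[BIK12]{BIK12}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. \textbf{673} (2012), 161--207.

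\bibitem[BP80]{BP}
M.~Brou\'e and L.~Puig, \emph{Characters and local structure in $G$-algebras}, J. Algebra \textbf{63} (1980), 306--317.

\bibitem[Car96]{Carlson}
J.~F. Carlson, \emph{Varieties and induction}, Bol. Soc. Mat. Mexicana (3) \textbf{2} (1996), 101--114.

\bibitem[GS23]{GS}
S.~Gratz and G.~Stevenson, \emph{Approximating triangulated categories by spaces}, Adv. Math. \textbf{425} (2023), 109073.

\bibitem[GS26]{GSOre}
S.~Gratz and G.~Stevenson, \emph{Ore's theorem for thick subcategories}, preprint (2026), arXiv:2604.19123.

\bibitem[KY14]{KY}
S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[Lin99]{LinVar}
M.~Linckelmann, \emph{Varieties in block theory}, J. Algebra \textbf{215} (1999), 460--480.

\bibitem[Lin18]{LinBook}
M.~Linckelmann, \emph{The block theory of finite group algebras, I and II}, London Math. Soc. Stud. Texts 91 and 92, Cambridge University Press, 2018.

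\bibitem[Nee92a]{NeeChrom}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Nee92b]{NeeLoc}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{25} (1992), 547--566.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring, I and II}, Ann. of Math. (2) \textbf{94} (1971), 549--572 and 573--602.

\bibitem[Ric89]{Rickard}
J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\end{thebibliography}

\end{document}
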